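\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\CC{\mathcal C}
\def\V{\mathcal V}
\def\N{\mathcal N}
\def\HH{\mathbb H}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\Lap{\mathscr L}
\def\gap{\mathfrak g}
\def\SU{\mathrm{SU}}
\def\NS{\nabla^{\rm NS}}
\def\d{\mathrm d}
\def\ii{\mathrm i}
\def\1{\mathbf 1}
\def\db{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\def\Proof{\noindent{\bf Proof. }}
\def\QED{\hfill$\blacksquare$\par\vskip 10pt}

\begin{document}

\begin{center}
{\Large\bf Equidistribution of non-abelian theta divisors and\\[3pt] the Narasimhan--Seshadri connection as a limit of Cauchy kernels}
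\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fix a compact Riemann surface of genus $g\geq2$. An auxiliary bundle $F$ of rank $r$ determines a non-abelian theta divisor in the moduli space of stable bundles of rank $n$ and degree zero. Off this divisor, the Cauchy kernel gives each bundle a flat connection which depends holomorphically on the moduli. We choose $F$ at random with respect to the Goldman symplectic volume and let $r\to\infty$. We prove that, for every $n$, the normalized theta divisors converge to the K\"ahler form of the moduli space and the holomorphic connections converge to the unitary connection of Narasimhan and Seshadri. We also obtain a circular law for the Tyurin divisor of a random bundle, and the equidistribution of theta divisors in Teichm\"uller space to the Weil--Petersson form. These results follow from the convergence of randomly twisted Dirac determinants to the $L^2$-determinant, which we prove in the absence of a spectral gap.
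\end{abstract}

\section{Introduction and results}

A general stable bundle $E$ of degree zero on a compact Riemann surface $\CC$ of genus $g\geq 2$ carries two distinguished flat connections. The first is the unitary connection $\NS$ of Narasimhan and Seshadri \cite{NS}. It is found by solving a nonlinear partial differential equation, and it is not holomorphic in the moduli of $E$. Its antiholomorphic derivative is the K\"ahler form of the moduli space, that is, the Goldman form of the unitary character variety \cite{AB,Goldman,Tak}.

The second is read off the diagonal of the Cauchy (or Szeg\H o) kernel \cite{Fay92,BZB,BH}. It is algebraic in the moduli, with a pole on the non-abelian theta divisor. Bertola, Norton and Ruzza \cite{BNR} expressed it by finite determinants in the Tyurin data and showed that it identifies the canonical and the Goldman symplectic structures. They proposed it as a holomorphic counterpart of the unitary connection.

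We ask whether the first connection can be recovered from the second. There is room to do so, because the Cauchy kernel of $E\otimes F$ induces a connection $\nabla^F$ on $E$ for any auxiliary bundle $F$ with trivial determinant. This connection is still algebraic in $E$, and its poles lie on a divisor $\Theta_F$. We show that $\nabla^F$ is close to $\NS$ for most $F$ of large rank.

\paragraph{Outline of results.}
Let $\V_n$ be the moduli space of stable bundles of rank $n$ and degree zero, with its K\"ahler form $\omega$, and let $\kappa$ be a theta characteristic. Let $F$ be a flat $\SU(r)$ bundle, distributed according to the normalized symplectic volume. Our main result, Theorem \ref{main}, is that in probability, as $r\to\infty$,
\be
\frac1r\,[\Theta_F]\longrightarrow\omega\quad\hbox{as currents on }\V_n,\qquad\qquad
\nabla^F\longrightarrow\NS\quad\hbox{in }L^p_{\rm loc}(\V_n),\quad 1\leq p<2 .
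\ee
In particular there is one sequence of auxiliary bundles, the same for all $n$, whose holomorphic monodromy maps converge almost everywhere to the Narasimhan--Seshadri correspondence. The limit can be non-holomorphic because the poles become dense.

The same argument shows that the $rg$ Tyurin points of a random bundle of degree $rg$ equidistribute to the Bergman measure of $\CC$ (Corollary \ref{circular}). It also shows that the theta divisor of a random unitary local system, as a divisor in Teichm\"uller space, equidistributes to the Weil--Petersson form (Corollary \ref{WP}).

The source of these statements is Theorem \ref{detthm}. If $D$ is the Cauchy--Riemann operator of $E\otimes F\otimes\kappa$, then for {\it every} flat unitary $E$ of rank $n$
\be\label{introdet}
\frac1r\ln\det D^*D\longrightarrow n\,\tau_g\qquad\hbox{in probability,}
\ee
where $\tau_g$ depends only on the genus. By a theorem of Magee \cite{MageeII}, the spectral measure of $D^*D$ converges to that of the square of the Dirac operator on the hyperbolic plane. This does not imply \eqref{introdet}, because the limiting spectrum reaches down to zero, where the logarithm is unbounded. For instance, adding to $F$ one of Raynaud's bundles without theta divisor \cite{Raynaud} does not change the limiting spectral measure, but makes the determinant vanish for every line bundle $E$.

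Most of the paper is therefore devoted to counting small eigenvalues (Theorem \ref{wegner}). We integrate the Laplacian of a spectral sum over the moduli space of $F$. The resulting inequality is useful only where the Petri map is bounded below on the low eigenspaces, and for $n\geq2$ the Petri map can kill decomposable tensors. We show that such a degeneration forces a small eigenvalue on a Hecke modification of $E$, and that these eigenvalues are rare when $E$ is stable.

The Narasimhan--Seshadri metric is known to be a limit of balanced metrics \cite{Wang}, and the hyperbolic metric is a limit of Bergman metrics of covers \cite{Kazhdan}. Those approximants are not holomorphic in the moduli. Zeros of Gaussian random sections of a positive line bundle equidistribute to its curvature \cite{SZ}, but there the limit is built into the measure, whereas the law of $F$ makes no reference to $\V_n$.

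The limit \eqref{introdet} is an instance of the approximation problem for $L^2$-determinants \cite{Luck}. For surfaces of growing genus see \cite{Naud,JSS}, and for flat bundles on graphs with a spectral gap see \cite{Ma}. The closest results known to us concern non-Hermitian random matrices, where the passage from singular values to zeros is Girko's method. They establish convergence to the Brown measure for polynomials in independent Gaussian matrices \cite{CGH,Han,CKMYZ}, and identify the Fuglede--Kadison determinant of a semicircular pencil with its capacity \cite{MS}. The holonomies of a closed surface are not independent. The idea of bounding spectral measures through integration by parts is familiar in free probability, see \cite{MSY}.

\paragraph{Example: line bundles.}
Let $n=r=1$ and represent $E$ by a point $\mathbf f$ of the Jacobian, with period matrix $\Omega$. The determinant is proportional to
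$$\|\theta\|^2(\mathbf f)=|\theta(\mathbf f)|^2\exp\big(-2\pi\,{\rm Im}\,\mathbf f^t({\rm Im}\,\Omega)^{-1}{\rm Im}\,\mathbf f\big),$$
and the difference of the two connections is proportional to the gradient $\partial_{\mathbf f}\ln\|\theta\|^2$. This gradient is integrable on the Jacobian and has mean zero. If $F$ is a sum of line bundles, then $\nabla^F-\NS$ is an average of its translates, and for random translates it tends to zero by the law of large numbers. For $n\geq2$ translations no longer act transitively on the moduli space. Tensoring with a random bundle of large rank takes their place.

\paragraph{Common notations}
\begin{itemize}
\item $\CC=\Gamma\backslash\HH$ has its hyperbolic metric, $\mathcal K$ is its canonical bundle, and $\kappa$ is a square root of $\mathcal K$ with the induced metric.
\item $\delta=\delta'+\delta''$: the exterior differential on a parameter space, split by type.
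\item $\N_r$: the moduli space of irreducible flat $\SU(r)$ bundles $F$, with holonomy $\rho$. Its normalized volume is $\PP$, and $\EE$ is the expectation.
\item $\End_0F$: the traceless endomorphisms. Matrices carry the Hilbert--Schmidt norm unless stated otherwise, $\|\cdot\|$ is the $L^2$ norm on $\CC$, and $\tr_F$ is the partial trace over $F$.
\item $W$: a Hermitian holomorphic bundle of rank $m$. A {\it compact family} of such bundles is one depending smoothly on a point of a compact manifold.
\item $D$: the Cauchy--Riemann operator of $W\otimes F$. We put $\Delta=D^*D$ and $\Delta'=DD^*$, and $N_W(\lambda)$ is the number of eigenvalues of $\Delta$ in $[0,\lambda]$.
\item $c,C$: positive constants which never depend on $r$ or $F$, and are uniform for $W$ in a compact family.
\end{itemize}

\section{Cauchy kernels, connections and determinants}

For $F\in\N_r$ let $\Theta_F\subset\V_n$ be the locus where $h^0(E\otimes F\otimes\kappa)>0$. It is the zero scheme of the canonical section of a determinant line bundle, so it is either a divisor or all of $\V_n$.

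For $E\notin\Theta_F$ the Cauchy--Riemann operator of $E\otimes F\otimes\kappa$ is invertible, and its inverse has a meromorphic kernel. Take a coordinate $z$ and holomorphic frames of $E$ and $F$, the latter of determinant one. The normalized kernel has the expansion
\be
\mathbf C(q,p)=\left(\frac{\1}{z(q)-z(p)}+A(p)+{\rm O}\big(z(q)-z(p)\big)\right)\sqrt{\d z(q)}\sqrt{\d z(p)},
\ee
and $\d-A\,\d z$ is a holomorphic connection on $E\otimes F$.

\begin{definition}
The {\bf Cauchy connection} of $E$ relative to $F$ is $\nabla^F:=\d-\frac1r\tr_FA\,\d z$.
\end{definition}

A change of frame of $F$ with determinant one does not affect $\tr_FA$. Hence $\nabla^F$ is a well-defined flat connection on $E$. No metric enters its definition, and it is holomorphic in $E\in\V_n\setminus\Theta_F$.

\begin{remark}[Relationship with the Tyurin data]\rm
The bundle $(E\otimes F\otimes\kappa)^*\otimes\mathcal K(\infty)$ has rank $nr$ and degree $nrg$. Its Cauchy kernel in the sense of \cite[Section 4]{BNR} is $\mathbf C$, and the reference connection of \cite[Section 6]{BNR} is $\d-A\,\d z$, twisted by a fixed unitary line bundle. So $\nabla^F$ can be computed from the determinantal formulas given there.\hfill$\triangle$
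\end{remark}

The difference $\nabla^F-\NS$ is a Higgs field on $E$, and we regard it as a $(1,0)$-form on $\V_n$. Give $E$ and $F$ their flat metrics and put $W=E\otimes\kappa$. Let $\det\Delta$ be the zeta-regularized determinant, set equal to zero when $\Delta$ has a kernel. We use two classical formulas.

\begin{proposition}[\cite{Quillen,BGS,TZ,Fay92}]\label{quillen}
If $\Theta_F\neq\V_n$, then
\begin{align}
\frac{\ii}{2\pi}\,\delta'\delta''\ln\det\Delta&=[\Theta_F]-r\,\omega&&\hbox{as currents on }\V_n,\label{curv}\\
\delta'\ln\det\Delta&=b\,r\,(\nabla^F-\NS)&&\hbox{on }\V_n\setminus\Theta_F.\label{var}
\end{align}
Here $b\neq0$ is a universal constant and $\omega$ is the Narasimhan--Atiyah--Bott K\"ahler form, scaled to represent the class of the theta divisor.
\end{proposition}

Formula \eqref{curv} is the curvature of the Quillen metric, in which the flat bundle $F$ contributes only its rank. Formula \eqref{var} is Quillen's expression for the first variation of the determinant as the finite part of the Cauchy kernel, applied to deformations of the form $\alpha\otimes\1_F$.

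\section{Random flat bundles}

The tangent space of $\N_r$ at $F$ is the space $\mathcal H$ of harmonic $(0,1)$-forms with values in $\End_0F$. The $L^2$ norm defines a K\"ahler metric, whose volume is proportional to the Goldman volume. The mean value inequality, applied to each matrix entry in a flat frame, gives
\be\label{harm}
\|\alpha\|_\infty\leq C\|\alpha\|,\qquad\alpha\in\mathcal H.
\ee
Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\Gamma$. Put $\zeta_r(s)=\sum_\pi d_\pi^{-s}$, where $\pi$ runs over the irreducible representations of $\SU(r)$ and $d_\pi=\dim\pi$. We quote four results.
\begin{enumerate}
\item[(a)] For every $\gamma\neq1$ in $\Gamma$, $\EE\tr\rho(\gamma)$ is bounded as $r\to\infty$ \cite{MageeII}.
\item[(b)] If $f$ is a continuous conjugation-invariant function on $\SU(r)^{2g}$ and $Q_t$ is the heat kernel of $\SU(r)$, then $\EE f=\zeta_r(2g-2)^{-1}\lim_{t\to0}\int f\,Q_t\big(\prod_i[A_i,B_i]\big)$, the integral being taken with Haar measure (\cite{Sengupta}, see also \cite{MageeI}).
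\item[(c)] $\zeta_r(2)\to1$ as $r\to\infty$ \cite{GLM}.
\item[(d)] For independent Haar unitaries $U_1,U_2$, the operator $\frac14\sum_i({\rm Ad}\,U_i+{\rm Ad}\,U_i^{-1})$ on traceless matrices has norm at most $0.9$ with probability tending to one \cite{Hastings}.
\end{enumerate}
Let $\gap(F)$ be the least eigenvalue of $\db^*\db=\frac12\d^*\d$ on $\End_0F$.

\begin{lemma}\label{typical}
{\bf [1]} For every $\gamma\neq1$, $r^{-1}\tr\rho(\gamma)\to0$ in probability.

\noindent{\bf [2]} There is $c_0>0$ such that $\PP(\gap\geq4c_0)\to1$.
\end{lemma}

\Proof {\bf [1]} The conjugacy class of $\gamma$ is infinite. Choose distinct elements $\gamma_1,\dots,\gamma_k$ in it and apply the Cauchy--Schwarz inequality to $\sum_i\rho(\gamma_i)$:
$$|r^{-1}\tr\rho(\gamma)|^2\leq k^{-2}\sum_{i,j}r^{-1}\tr\rho(\gamma_i^{-1}\gamma_j).$$
By (a) the expectation of the right side tends to $1/k$, and $k$ is arbitrary.

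{\bf [2]} The Frobenius formula reads $\int\tr\pi(X[A,B])\,\d A\,\d B=d_\pi^{-2}\tr\pi(X)$. Use it to integrate out $g-1$ handles in (b). On invariant functions, the pair $(A,B)=(\rho(a_1),\rho(b_1))$ then has density $P([A,B])$, where
$$P=\zeta_r(2g-2)^{-1}\sum_\pi d_\pi^{3-2g}\tr\pi .$$
The commutator of a Haar pair has density $\sum_\pi d_\pi^{-1}\tr\pi$, whose $L^2$ norm is $\zeta_r(2)^{1/2}$. By (c),
$$\int|P([A,B])-1|\,\d A\,\d B\leq\zeta_r(2)^{1/2}\|P-\1\|_{L^2(\SU(r))}\longrightarrow0 .$$
Hence (d) also holds for $\rho(a_1),\rho(b_1)$.

Let $X$ be a section of $\End_0F$ with $\|X\|=1$ and $\|\d X\|=\epsilon$. Lift it to a ball in $\HH$ containing a fundamental domain and its translates by $a_1$ and $b_1$. By the Poincar\'e inequality, $X$ is within $C\epsilon$ in $L^2$ of a constant traceless matrix $X_0$. Thus $|X_0|\geq c-C\epsilon$, and by equivariance ${\rm Ad}\,\rho(a_1)$ and ${\rm Ad}\,\rho(b_1)$ move $X_0$ by at most $C\epsilon$. On the event in (d), this bounds $\epsilon$ from below.\QED

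A {\it typical set} is a subset of $\N_r$ of the form
$$\big\{\gap\geq c_0,\quad|\tr\rho(\gamma)|\leq\eta r\ \hbox{ for all }\gamma\in S\big\},$$
where $\eta>0$ and the finite set $S\subset\Gamma\setminus\{1\}$ do not depend on $r$.

\begin{lemma}\label{cutoff}
For every typical set there is a Lipschitz function $\chi:\N_r\to[0,1]$ with compact support contained in it, such that $|{\rm grad}\,\chi|\leq C$ and $\PP(\chi=1)\to1$.
\end{lemma}

\Proof A path in $\N_r$ lifts to a path of flat connections with harmonic velocity. By \eqref{harm}, the functions $\sqrt\gap$ and $r^{-1}\tr\rho(\gamma)$ are therefore Lipschitz, uniformly in $r$. Take for $\chi$ a product of cutoffs of these functions and apply Lemma \ref{typical}. The support is compact because $\gap$ is continuous on the compact space ${\rm Hom}(\Gamma,\SU(r))$ and vanishes at the reducible representations.\QED

Let $K_s$ and $K'_s$ be the heat kernels of $\db^*\db$ and $\db\,\db^*$ on the pull-back of $W$ to $\HH$. The method of images gives
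\be\label{images}
\frac1r\tr_F{\rm e}^{-s\Delta}(x,x)=K_s(x,x)+\sum_{\gamma\neq1}K_s(x,\gamma x)\,\frac{\tr\rho(\gamma)}r,
\ee
and likewise for $\Delta'$. For bounded $s$, the standard Gaussian estimate $|K_s(x,y)|\leq Cs^{-1}{\rm e}^{-c\,{\rm dist}(x,y)^2/s}$ makes the series converge uniformly. So, for fixed $s$, the sum over $\gamma\neq1$ is as small as we wish on a suitable typical set, uniformly in $x$ and in $W$ in a compact family.

\section{Spectral sums on the moduli space}

Locally, $W\otimes F$ is an orthogonal sum of $r$ copies of $W$. The interior elliptic estimates therefore hold with constants independent of $r$:
\be\label{elliptic}
\|u\|_\infty\leq C\|(1+\Delta)u\|,\qquad\|\nabla u\|_\infty\leq C\|(1+\Delta)^2u\|,
\ee
and likewise for $\Delta'$. Let $u_i$ and $v_j$ be orthonormal eigenbases of $\Delta$ and $\Delta'$, with eigenvalues $\lambda_i$ and $\lambda_j'$. We take $v_i=Du_i/\sqrt{\lambda_i}$ when $\lambda_i>0$, so that the remaining $v_j$ span $\ker\Delta'$. The first estimate in \eqref{elliptic} gives
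\be\label{weyl}
(1+\Delta)^{-2}(x,x)\leq C\,\1,\qquad\sum_i(1+\lambda_i)^{-2}\leq Cr,
\ee
and the same holds for $\Delta'$.

In all sums over $\alpha$, the form $\alpha$ runs through an orthonormal basis of $\mathcal H$. By \eqref{harm}, $\sum_\alpha|\langle\alpha(x),X\rangle|^2\leq C|X|^2$ for every matrix $X$. Summing this over matrices of rank one, we obtain the pointwise inequalities
\be\label{bergman}
\sum_\alpha\alpha^*\alpha\leq Cr\,\1,\qquad\sum_\alpha\alpha\alpha^*\leq Cr\,\1.
\ee
Define $w_{ij}:=\sum_\alpha|\langle\alpha u_i,v_j\rangle|^2$. By \eqref{bergman},
\be\label{rows}
\sum_jw_{ij}\leq Cr,\qquad\sum_iw_{ij}\leq Cr .
\ee
In unitary frames $u_i$ and $v_j$ are $r\times m$ matrices, and $v_ju_i^*$ is a $(0,1)$-form with values in $\End F$. For zero modes, this product is the conjugate of the Petri map.

\begin{lemma}\label{petri}
If $\gap\geq c_0$ and $\lambda_i,\lambda_j'\leq\lambda\leq1$, then
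$$\Big(1-\frac mr\Big)\|v_ju_i^*\|^2-C\lambda\ \leq\ w_{ij}\ \leq\ C.$$
\end{lemma}

\Proof Put $u=u_i$, $v=v_j$ and $X=vu^*$. Since $\langle\alpha u,v\rangle=\langle\alpha,X\rangle$, the number $w_{ij}$ is the squared norm of the projection of $X$ to $\mathcal H$. The upper bound follows from \eqref{elliptic}.

The other two orthogonal components of $X$ are a scalar form and a traceless exact form. As $X$ has rank at most $m$ at each point, its scalar component has squared norm at most $\frac mr\|X\|^2$. For a section $Y$ of $\End_0F$ we have
$$|\langle\db Y,X\rangle|=|\langle Yu,D^*v\rangle-\langle YDu,v\rangle|\leq C\sqrt\lambda\,\|Y\|\leq C\sqrt{\lambda/c_0}\,\|\db Y\|.$$
So the exact component has squared norm at most $C\lambda$.\QED

Let $\Lap$ be the trace of the complex Hessian on $\N_r$. Since the metric is K\"ahler, $4\Lap$ is the Laplace--Beltrami operator. For smooth $f$ and compactly supported Lipschitz $\chi$ we thus have
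\be\label{ibp}
\EE[\chi\,\Lap f]=-\tfrac14\,\EE\langle{\rm grad}\,\chi,{\rm grad}\,f\rangle .
\ee
We write $k[\lambda,\lambda']=\frac{k(\lambda)-k(\lambda')}{\lambda-\lambda'}$ for the divided difference, with $k[\lambda,\lambda]=k'(\lambda)$.

\begin{theorem}\label{laplace}
Let $0<t\leq1$, and let $\psi(\lambda)$ be either $(\lambda+t)^{-M}$, with $M\geq2$ an integer, or $\ln\frac{(\lambda+t)(\lambda+2-t)}{(\lambda+1)^2}$. Put $k(\lambda)=\lambda\psi'(\lambda)$. Then $f=\sum_i\psi(\lambda_i)$ is smooth on $\N_r$, and
\be\label{Lf}
\Lap f=\sum_{i,j}k[\lambda_i,\lambda_j']\,w_{ij}+r\sum_ik(\lambda_i)\,h_i,\qquad|{\rm grad}\,f|\leq C\sum_i\sqrt{\lambda_i}\,|\psi'(\lambda_i)| .
\ee
The real numbers $h_i$ do not depend on $\psi$. Where $\gap\geq c_0$ they satisfy, for every $p\geq1$,
\be\label{hbound}
\sum_i(1+\lambda_i)^{-2}|h_i|^p\leq C_p\,r .
\ee
\end{theorem}

The double sum in \eqref{Lf} comes from varying the holomorphic structure, and the term with $h_i$ from restoring flatness. The computation is carried out in Appendix \ref{app}.

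\section{Small eigenvalues}

\subsection{Bundles of slope below \boldmath$g-1$}

Call $W$ {\it subcritical} if all its nonzero subsheaves have slope less than $g-1$. For such a bundle $D$ has a cokernel of dimension at least $r$. We show that this cokernel pushes the eigenvalues away from zero.

\begin{lemma}\label{cokernel}
For a compact family of subcritical bundles there are $c,\epsilon>0$ with the following property. For every $\eta>0$ there are $\sigma\in(0,1]$ and a typical set on which, for large $r$ and every $W$ in the family,
\be\label{cok}
N_W(\sigma)\leq\eta r,\qquad\qquad\sum_{j:\,\lambda_j'=0}w_{ij}\geq c\,r\quad\hbox{whenever }\lambda_i\leq\epsilon .
\ee
\end{lemma}

\Proof We first claim that the pull-back to $\HH$ of a subcritical bundle has two properties, neither of which depends on the metric of $W$.
\begin{enumerate}
\item[(i)] The operator $\db$ is bounded below on $L^2$ sections.
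\item[(ii)] The $L^2$ holomorphic sections of $W^*\otimes\mathcal K$ generate every fiber.
\end{enumerate}
If $W$ is stable, give it a projectively flat metric. Its pull-back is then a sum of copies of $\mathcal K^a$ for a real $a<\frac12$. In this case (i) is classical: for $a<0$ it is the Bochner formula, and for $0\leq a<\frac12$ the spectrum begins at a positive multiple of $(\frac12-a)^2$ \cite{Fay77}. Property (ii) holds because $(\d z)^{1-a}$ is square integrable on the disk.

Both properties pass to an extension $0\to W_1\to W\to W_2\to0$. For (i), the operator is triangular with a bounded off-diagonal entry. For (ii), property (i) of $W_2$ makes $\db$ surjective in $L^2$ on $W_2^*\otimes\mathcal K$, so the $L^2$ holomorphic sections of $W_1^*\otimes\mathcal K$ lift. A subcritical bundle is an iterated extension of stable subcritical bundles, so the claim follows.

The bound in (i) survives small perturbations, hence is uniform in the family. It follows that, as $s\to\infty$, $K_s(x,x)$ tends uniformly to zero and $K_s'(x,x)$ decreases uniformly to the kernel of the projection onto $\ker\db^*$. This limit is thus continuous in $x$ and $W$, and it is positive definite by (ii). Hence $K'_s(x,x)\geq c_1\1$ for all $s$, with $c_1>0$.

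We may assume that $\eta$ is small. By \eqref{images} we can choose $s\geq2$, and then a typical set, on which
$$\Tr{\rm e}^{-(s-1)\Delta}\leq\eta r/3,\qquad\tr_F{\rm e}^{-s\Delta'}(x,x)\geq(c_1r/2)\,\1 .$$
The first inequality gives $N_W(\sigma)\leq\eta r$ for $\sigma=1/s$. With \eqref{elliptic}, it also gives
$$\sum_{\lambda_j'>0}{\rm e}^{-s\lambda_j'}|v_j(x)|^2\leq C\Tr{\rm e}^{-(s-1)\Delta}\leq C\eta r .$$
The second inequality therefore yields $\sum_{\lambda_j'=0}v_j^*v_j\geq(c_1r/4)\,\1$ at every point. Consequently $\sum_{\lambda_j'=0}\|v_ju_i^*\|^2\geq c_1r/4$ for all $i$. This sum has at most $Cr$ terms, so Lemma \ref{petri} gives the second part of \eqref{cok}, with $c$ and $\epsilon$ independent of $\eta$.\QED

\begin{proposition}\label{sub}
Fix a compact family of subcritical bundles and an integer $M\geq2$. There is a function $\chi$ as in Lemma \ref{cutoff} such that, for large $r$, every $W$ in the family and every $0<t\leq1$,
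$$\EE\big[\1_{\chi=1}\,N_W(t)\big]\leq C\,r\,t^M .$$
\end{proposition}

\Proof Put $x_i=\lambda_i+t$, $f=\sum_ix_i^{-M}$ and $Z=\sum_ix_i^{-M-1}$. We estimate $\Lap f$ on the typical set of Lemma \ref{cokernel}, with $\eta$ to be chosen. Constants may depend on $M$ but not on $t$, and until $\eta$ is fixed we indicate any dependence on it. We split \eqref{Lf} into three parts.

{\it Pairs with $\lambda_j'=0$.} Here $k[\lambda_i,0]=-Mx_i^{-M-1}$ is negative. By \eqref{cok}, these pairs contribute at most
$$-c\,r\sum_{\lambda_i\leq\epsilon}x_i^{-M-1}\leq-c\,r\,(Z-f/\epsilon).$$

{\it Pairs with $\lambda_j'>0$.} We have $|k(\lambda)|\leq C(\lambda+t)^{-M}$ and $|k'(\lambda)|\leq C(\lambda+t)^{-M-1}$, whence
$$|k[\lambda,\mu]|\leq C(\lambda+t)^{-M}(\mu+t)^{-1}\qquad\hbox{for }\lambda\leq\mu .$$
Group the pairs by their smaller eigenvalue. If the larger one is at most $\sigma$, it can be chosen in at most $\eta r$ ways, and $w_{ij}\leq C$. If it exceeds $\sigma$, we use \eqref{rows}. The total is at most $C\eta rZ+C\sigma^{-1}rf$.

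{\it The term with $h_i$.} For $\lambda_i\leq1$ use Young's inequality $x_i^{-M}|h_i|\leq\eta x_i^{-M-1}+C_\eta|h_i|^{M+1}$. For $\lambda_i>1$ use $x_i^{-M}\leq4(1+\lambda_i)^{-2}$. By \eqref{hbound}, the contribution is at most $C\eta rZ+C_\eta r^2$.

Fix $\eta$ so small that the terms $C\eta rZ$ add up to at most $crZ/4$. By \eqref{weyl}, $f\leq\eta'Z+C_{\eta'}r$ for any $\eta'>0$. Taking $\eta'$ small we conclude that
\be\label{drift}
\Lap f\leq-\tfrac c2\,rZ+Cr^2
\ee
on the typical set. Let $\chi$ be its cutoff and apply \eqref{ibp} with $\chi^{2M+2}$. We have $|{\rm grad}\,f|\leq C\sum_ix_i^{-M-1/2}$. Use $y^{2M+1}\leq y^{2M+2}+1$ with $y=\chi x_i^{-1/2}$ when $\lambda_i\leq1$, and \eqref{weyl} when $\lambda_i>1$. This gives
$$\chi^{2M+1}|{\rm grad}\,f|\leq C\big(\chi^{2M+2}Z+r\big).$$
Together with \eqref{drift} we obtain $(\frac c2r-C)\,\EE[\chi^{2M+2}Z]\leq Cr^2$. Since $N_W(t)\leq(2t)^{M+1}Z$, the proposition follows.\QED

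\subsection{Hecke modifications and the slope \boldmath$g-1$}

\begin{theorem}\label{wegner}
Let $W$ be stable of slope $g-1$. There are events $\mathcal G_r\subset\N_r$ with $\PP(\mathcal G_r)\to1$ such that, for large $r$ and all $0<t\leq1$,
$$\EE\big[\1_{\mathcal G_r}N_W(t)\big]\leq C\,r\,t^{1/8}.$$
\end{theorem}

\Proof For $p\in\CC$ and a unit covector $\ell\in W_p^*$, let $W_\ell$ be the sheaf of sections $u$ of $W$ with $\ell(u(p))=0$. It is subcritical because $W$ is stable. These Hecke modifications form a holomorphic family over the manifold $B$ of lines in the fibers of $W^*$, which is compact of complex dimension $m$. Give the family a smooth metric. Take $\chi$ from Proposition \ref{sub} with $M=m+1$, and put $\mathcal G_r=\{\chi=1\}$.

By \eqref{weyl} we may assume that $t$ is small. Put $\theta=t^{1/8}$. Call an eigensection $u_i$ with $\lambda_i\leq t$ {\it regular} if $|\ell(u_i(p))|\geq\theta$ for all $p$ and $\ell$, and {\it degenerate} otherwise. Here $\ell(u_i(p))$ is a vector in $F_p$. Write $N_W(t)=N_{\rm reg}+N_{\rm deg}$.

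{\it Degenerate eigensections.} Choose a $\theta$-net in $B$ with at most $C\theta^{-2m}$ points. By the gradient bound in \eqref{elliptic}, each degenerate $u_i$ satisfies $|\ell(u_i(p))|\leq C\theta$ at some point of the net. Fix such a point $(p,\ell)$, and suppose that $\nu$ eigensections are assigned to it. On their span, the Hermitian form
$$q(u)=\|Du\|^2+|\ell(u(p))|^2$$
has trace at most $C\theta^2\nu$. Hence $q(u)\leq2C\theta^2\|u\|^2$ on a subspace of dimension at least $\nu/2$.

We transfer this subspace to $W_\ell$. On a coordinate disk centered at $p$, take a flat frame of $F$ and a holomorphic frame $e_1,\dots,e_m$ of $W$ in which $\ell$ is the first coordinate. By compactness these choices can be made with uniform bounds. Write the first component of $u$ as $\varphi+\xi$, where $\xi$ is the Cauchy transform of the first component of $Du$ and $\varphi$ is holomorphic. By \eqref{elliptic} we have $\|Du\|_\infty\leq C\|Du\|$, so
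$$\|\xi\|_\infty+|\varphi(p)|\leq Cq(u)^{1/2}.$$
Let $\beta$ be a cutoff supported in the disk and equal to one near $p$, and put
$$\widetilde u=u-\beta\,e_1\otimes\big(\xi+\varphi(p)\big).$$
Near $p$ the first component of $\widetilde u$ is holomorphic, and it vanishes at $p$. So $\widetilde u$ is a smooth section of $W_\ell\otimes F$, depending linearly on $u$. In the metric of $W_\ell$,
$$\|D\widetilde u\|\leq Cq(u)^{1/2},\qquad\|\widetilde u\|\geq c\|u\|-Cq(u)^{1/2}.$$
The min-max principle gives $\nu\leq2N_{W_\ell}(C\theta^2)$. Summing over the net and using Proposition \ref{sub},
\be\label{deg}
\EE\big[\1_{\mathcal G_r}N_{\rm deg}\big]\leq C\theta^{-2m}\,r\,\theta^{2m+2}=C\,r\,t^{1/4}.
\ee

{\it Regular eigensections.} Apply Theorem \ref{laplace} to $W$ and the logarithmic function $\psi$. Then
$$k(\lambda)=-\frac t{\lambda+t}-\frac{2-t}{\lambda+2-t}+\frac2{\lambda+1},\qquad
k[\lambda,\lambda']\geq\frac t{(\lambda+t)(\lambda'+t)}-\frac1{(\lambda+1)^2}-\frac1{(\lambda'+1)^2}.$$
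Moreover $|k(\lambda)|\leq C(1+\lambda)^{-2}$ and $\sqrt\lambda\,|\psi'(\lambda)|\leq Ct^{-1/2}(1+\lambda)^{-2}$. By \eqref{weyl}, \eqref{rows} and \eqref{hbound}, on the support of $\chi$ we have
$$\Lap f\geq\frac1{4t}\sum_{\lambda_i,\lambda_j'\leq t}w_{ij}-Cr^2,\qquad|{\rm grad}\,f|\leq Crt^{-1/2}.$$
If $u_i$ is regular, then $u_i^*u_i\geq\theta^2\1$ everywhere, so $\|v_ju_i^*\|\geq\theta$ for all $j$. For $\lambda_j'\leq t$ and $r\geq2m$, Lemma \ref{petri} gives $w_{ij}\geq\theta^2/2-Ct\geq\theta^2/4$. Since $D$ has index zero, there are $N_W(t)\geq N_{\rm reg}$ such indices $j$. Now \eqref{ibp} yields
$$\frac{\theta^2}{16\,t}\,\EE\big[\chi N_{\rm reg}^2\big]\leq Cr^2t^{-1/2}.$$
Thus $\EE[\chi N_{\rm reg}^2]\leq Cr^2t^{1/4}$. The theorem follows from the Cauchy--Schwarz inequality and \eqref{deg}.\QED

\section{Equidistribution and the Narasimhan--Seshadri connection}

Let $E$ be a flat unitary bundle of rank $n$ and put $W=E\otimes\kappa$. The pull-back of $W$ to $\HH$ is a sum of $n$ copies of $\mathcal K^{1/2}$. Hence $\int_\CC\tr K_s(x,x)=n\,\vartheta(s)$, where the function $\vartheta$ depends only on $g$.

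\begin{theorem}\label{detthm}
There is a real number $\tau_g$ such that, for every flat unitary bundle $E$ of rank $n$,
$$\frac1r\ln\det\Delta\longrightarrow n\,\tau_g\qquad\hbox{in probability.}$$
Moreover $\frac1r\ln\det\Delta\leq Cn$ for all $E$ and $F$, with $C$ locally bounded on Teichm\"uller space.
\end{theorem}

\Proof Splitting the Mellin transform of the heat trace at $s=1$ gives
\be\label{mellin}
\frac1r\ln\det\Delta=n\,a_g-\int_0^1\Big(\frac1r\Tr{\rm e}^{-s\Delta}-n\vartheta(s)\Big)\frac{\d s}s-\int_1^\infty\frac1r\Tr{\rm e}^{-s\Delta}\,\frac{\d s}s,
\ee
where $a_g$ is the regularized value of $-\int_0^1\vartheta(s)\,\d s/s$. Both sides are $-\infty$ if $\Delta$ has a kernel.

By the Gaussian estimate, $\sum_{\gamma\neq1}\int_0^1|K_s(x,\gamma x)|\,\d s/s$ converges uniformly. So, by \eqref{images} and Lemma \ref{typical}, the first integral in \eqref{mellin} is bounded by $Cn$ and tends to zero in probability. The second integral is positive, which proves the upper bound.

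For the limit we may assume that $E$ is stable, because both sides are additive in direct sums. Theorem \ref{wegner} and \eqref{weyl} give
$$\EE\big[\1_{\mathcal G_r}\,r^{-1}\Tr{\rm e}^{-s\Delta}\big]\leq Cs^{-1/8},\qquad s\geq1.$$
For fixed $s$, the variable $r^{-1}\Tr{\rm e}^{-s\Delta}$ is bounded and tends to $n\vartheta(s)$ in probability. Hence $\vartheta(s)\leq Cs^{-1/8}$, and by dominated convergence
$$\int_1^\infty\EE\Big[\1_{\mathcal G_r}\big|r^{-1}\Tr{\rm e}^{-s\Delta}-n\vartheta(s)\big|\Big]\frac{\d s}s\longrightarrow0 .$$
Since $\PP(\mathcal G_r)\to1$, the theorem holds with $\tau_g=a_g-\int_1^\infty\vartheta(s)\,\d s/s$, the logarithm of the $L^2$-determinant.\QED

A compactness argument converts this pointwise statement into convergence of derivatives.

\begin{lemma}\label{psh}
Let $\varpi$ be a smooth closed real $(1,1)$-form on a connected complex manifold. Let $\phi_r$ be random $\varpi$-plurisubharmonic functions, allowed to be identically $-\infty$, with a common local upper bound. If $\phi_r\to0$ in probability at each point, then $\phi_r\to0$ in $W^{1,p}_{\rm loc}$ in probability, for $1\leq p<2$.
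\end{lemma}

\Proof Realize the $\phi_r$ on one probability space. By Fubini's theorem, every subsequence has a further subsequence along which, almost surely, $\phi_r\to0$ almost everywhere. A sequence of plurisubharmonic functions with a common local upper bound either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$. Such a subsequence also converges in $W^{1,p}_{\rm loc}$ for $p<2$ \cite[Theorems 3.2.12 and 4.1.8]{Hormander}. Apply this in charts, after adding a potential of $\varpi$. The only possible limit of the $\phi_r$ is zero.\QED

\begin{theorem}\label{main}
Let $n\geq1$, and let $F\in\N_r$ be distributed according to the Goldman volume. As $r\to\infty$, the locus $\Theta_F$ is a divisor in $\V_n$ with probability tending to one, and the following hold.
\begin{enumerate}
\item The currents $\frac1r[\Theta_F]$ converge weakly to $\omega$, in probability.
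\item For every compact set $U\subset\V_n$ and $1\leq p<2$, the norm $\|\nabla^F-\NS\|_{L^p(U)}$ tends to zero in probability.
\item There is a sequence of stable bundles $F_1,F_2,\dots$, independent of $n$, such that for almost every $E\in\V_n$ the monodromy of $\nabla^{F_k}$ converges to the Narasimhan--Seshadri representation of $E$.
\end{enumerate}
\end{theorem}

\Proof Put $\phi_r(E)=\frac1r\ln\det\Delta-n\tau_g$. By \eqref{curv} this function is $\omega$-plurisubharmonic or identically $-\infty$. By Theorem \ref{detthm} the second case has probability tending to zero, and Lemma \ref{psh} applies. The first two statements follow from
$$\frac1r[\Theta_F]-\omega=\frac\ii{2\pi}\,\delta'\delta''\phi_r,\qquad\nabla^F-\NS=b^{-1}\delta'\phi_r .$$
For the third, fix a compact exhaustion $U_{n,1}\subset U_{n,2}\subset\cdots$ of each $\V_n$. By the second statement we can choose $F_k$ with $\|\nabla^{F_k}-\NS\|_{L^1(U_{n,k})}\leq2^{-k}$ for all $n\leq k$. Then $\nabla^{F_k}\to\NS$ at almost every $E$, and the monodromy depends continuously on the connection.\QED

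\begin{corollary}[Circular law for the Tyurin divisor]\label{circular}
Let $L$ be a line bundle of degree $g$. With probability tending to one, $F\otimes L$ has exactly $r$ independent sections and they span the generic fiber. Its Tyurin divisor $\mathscr T$, the divisor of zeros of their wedge product, satisfies
$$\frac1{rg}\,[\mathscr T]\longrightarrow\frac\ii{2g}\sum_{j=1}^g\omega_j\wedge\overline\omega_j$$
weakly in probability. Here $\omega_1,\dots,\omega_g$ are holomorphic differentials with $\frac\ii2\int_\CC\omega_j\wedge\overline\omega_k=\delta_{jk}$.
\end{corollary}

\Proof Consider the Abel map $\CC\to\V_1$, $p\mapsto L(-p)\otimes\kappa^{-1}$. By Theorem \ref{detthm}, with probability tending to one, $F\otimes L(-p)$ has no cohomology for a given $p$. This gives the first assertion. The evaluation map $H^0(F\otimes L)\to(F\otimes L)_p$ then computes the cohomology of $F\otimes L(-p)$ for all $p$, so $\mathscr T$ is the pull-back of $\Theta_F$. On the Jacobian, $\omega$ is the invariant form in the class of the theta divisor, and it pulls back to $\frac\ii2\sum_j\omega_j\wedge\overline\omega_j$. Apply Lemma \ref{psh} to the pull-back of $\phi_r$.\QED

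The law of $\rho$ does not depend on the complex structure, so we may also let the curve vary. Fix a spin structure, and let $\Theta_\rho$ be the locus in Teichm\"uller space where $h^0(F\otimes\kappa)>0$. It is the polar locus of the Cauchy kernel under isomonodromic deformation.

\begin{corollary}\label{WP}
The currents $\frac1r[\Theta_\rho]$ converge weakly in probability to a universal positive multiple of the Weil--Petersson form.
\end{corollary}

\Proof Take $E$ trivial of rank one. The local index theorem \cite{BGS} gives
$$\frac\ii{2\pi}\,\delta'\delta''\ln\det\Delta=[\Theta_\rho]-\frac r{24}\int_\CC c_1(\mathcal K)^2,$$
where $c_1(\mathcal K)$ is the Chern form of the hyperbolic metric on the universal curve. The fiber integral is a positive multiple of the Weil--Petersson form \cite{Wolpert}. The limit in Theorem \ref{detthm} is the same for all curves of genus $g$, so Lemma \ref{psh} applies.\QED

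\section{Comments and open problems}

\begin{itemize}
\item[-] The determinants converge at every $E$, but we have proved convergence of the connections only in $L^p$. We expect that $\nabla^F\to\NS$ in probability at each stable $E$. Locally uniform convergence is impossible, because $\NS$ is not holomorphic.
\item[-] The proof gives no rate. A rate would require a version of Magee's theorem which is uniform in $\gamma$. The spectrum on the hyperbolic plane suggests that the best exponent in Theorem \ref{wegner} is $\frac12$.
\item[-] The Narasimhan--Seshadri theorem is used in the proof, although not in the definition of $\nabla^F$. It would be interesting to find an explicit algebraic sequence $F_k$ for which the last part of Theorem \ref{main} holds.
\item[-] One can ask the same question for connections with poles, and for the harmonic metric of a Higgs bundle.
\end{itemize}

\appendix
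\section{Proof of Theorem \ref{laplace}}\label{app}

The sum $f=\Tr\psi(\Delta)$ is defined for every unitary connection on the smooth bundle underlying $F$, and it is gauge invariant. We write $f(a)$ for its value at the operator $D+a$, where $a$ is a $(0,1)$-form with values in $\End_0F$. It is smooth in $a$, because $\psi(\Delta)$ and its derivatives are of trace class.

\paragraph{Variation of the holomorphic structure.}
Put $D_\varepsilon=D+\varepsilon a$. Then $\partial_\varepsilon f=\Tr\big(\psi'(D_\varepsilon^*D_\varepsilon)D_\varepsilon^*a\big)$. At $\varepsilon=0$ the real differential of $f$ is therefore
\be\label{first}
\dot f(a)=2\,{\rm Re}\sum_i\psi'(\lambda_i)\langle au_i,Du_i\rangle .
\ee
With \eqref{harm}, this proves the gradient bound in \eqref{Lf}.

The function $\psi'$ is rational. By the resolvent identity, the derivative of $\psi'(\Delta)$ in a direction $X$ has matrix entries $\psi'[\lambda_i,\lambda_l]\langle Xu_l,u_i\rangle$. Taking $X=a^*D$ we find, at $\varepsilon=0$,
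\begin{align}
\partial_{\bar\varepsilon}\partial_\varepsilon f&=\sum_i\psi'(\lambda_i)\|au_i\|^2+\sum_{i,l}\psi'[\lambda_i,\lambda_l]\,|\langle au_i,Du_l\rangle|^2\nonumber\\
&=\sum_{i,j}\big(\psi'(\lambda_i)+\lambda_j'\,\psi'[\lambda_i,\lambda_j']\big)|\langle au_i,v_j\rangle|^2
=\sum_{i,j}k[\lambda_i,\lambda_j']\,|\langle au_i,v_j\rangle|^2.\label{second}
\end{align}

\paragraph{Restoring flatness.}
For $\alpha\in\mathcal H$, the structures $\db+\varepsilon\alpha$ trace a holomorphic curve in $\N_r$ with tangent $\alpha$. Since $\alpha$ is harmonic, the corresponding unitary connection has curvature $-|\varepsilon|^2(\alpha\wedge\alpha^*+\alpha^*\wedge\alpha)$.

A complex gauge transformation ${\rm e}^Y$, with $Y$ Hermitian and traceless, changes the operator to first order by $\db Y$ and the curvature by $2\partial\db Y$. As $F$ is irreducible, the implicit function theorem shows that the flat representative is
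$$a(\varepsilon)=\varepsilon\alpha+|\varepsilon|^2\,\db H_\alpha+{\rm O}(|\varepsilon|^3),\qquad2\,\partial\db H_\alpha=\alpha\wedge\alpha^*+\alpha^*\wedge\alpha .$$
The complex Hessian of $f$ on $\N_r$ in the direction $\alpha$ is thus \eqref{second}, with $a=\alpha$, plus $\dot f(\db H_\alpha)$. Sum over $\alpha$ and put $H=\sum_\alpha H_\alpha$. Since $\db H=[D,H]$, formula \eqref{first} gives
$$\dot f(\db H)=2\sum_{\lambda_i>0}k(\lambda_i)\big(\langle Hu_i,u_i\rangle-\langle Hv_i,v_i\rangle\big).$$
This proves \eqref{Lf}, with $h_i=\frac2r\big(\langle Hu_i,u_i\rangle-\langle Hv_i,v_i\rangle\big)$ for $\lambda_i>0$ and $h_i=0$ otherwise.

\paragraph{Estimate of $H$.}
By \eqref{bergman}, the traceless Hermitian section $R=\db^*\db H$ has pointwise operator norm at most $Cr$. In particular $\|R\|^2\leq Cr^3$. Write
$$H=\int_0^\infty R_s\,\d s,\qquad R_s={\rm e}^{-s\db^*\db}R .$$
On $\HH$, the matrix $R_s$ is an average of the values of $R$ against the scalar heat kernel, so its operator norm is also at most $Cr$. If $\gap\geq c_0$, then $\|R_s\|^2\leq Cr^3{\rm e}^{-2c_0s}$. For $p\geq2$ these two bounds give $\int_\CC\tr|R_s|^p\leq C_pr^{p+1}{\rm e}^{-2c_0s}$, and Minkowski's inequality yields
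$$\int_\CC\tr|H|^p\leq C_p\,r^{p+1}.$$
By H\"older's inequality the same holds for $1\leq p<2$. Finally, by Jensen's inequality and \eqref{weyl},
$$\sum_i\frac{|\langle Hu_i,u_i\rangle|^p}{(1+\lambda_i)^2}\leq\Tr\big(|H|^p(1+\Delta)^{-2}\big)\leq C\int_\CC\tr|H|^p\leq C_p\,r^{p+1}.$$
The same bound holds for the $v_i$, and \eqref{hbound} follows.\QED

\end{document}
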